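\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{A Geometric Realization of Quasi-split Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Eg}[Th]{Example}

\def\Fun{\mathsf{Fun}}
\def\ad{\operatorname{ad}}
\def\im{\operatorname{im}}
\def\wt{\operatorname{wt}}
\def\ddim{\operatorname{\mathbf{dim}}}
\def\C{\mathbb{C}}
\def\II{\mathbb{I}}
\def\U{\mathbf{U}}
\def\g{\mathfrak{g}}
\def\kk{\mathfrak{k}}
\def\hh{\mathfrak{h}}
\def\nn{\mathfrak{n}}
\def\RR{\mathfrak{R}}
\def\LL{\mathfrak{L}}
\def\ww{\mathbf{w}}
\def\one{\mathbf{1}}

\begin{document}

\begin{abstract}
For any loop-free graph with an involution, we consider the $\sigma$-quiver variety of Lagrangian submodules in a self-dual module over the preprojective algebra. Under a sign condition, which can be met for every such graph, we prove that the $\iota$Hecke correspondences make the fixed subalgebra $\kk$ of the quasi-split Kac--Moody symmetric pair act on constructible functions. This extends a theorem of Xiong from type AIII of odd rank to all quasi-split types. We identify the resulting representations: restrictions to $\kk$ of integrable highest weight modules and of their tensor products appear as explicit submodules. For Dynkin diagrams we also determine when the sign condition can be removed.
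\end{abstract}

\maketitle

\section{Introduction}

Beilinson, Lusztig and MacPherson \cite{BLM} realized quantum $\mathfrak{sl}_n$ by correspondences between partial flag varieties. At $q=1$, Nakajima \cite{Nak94} extended this to every symmetric Kac--Moody algebra $\g$. His Hecke correspondences act on the constructible functions on a quiver variety $\LL(\lambda)$, and the characteristic function of one point generates the integrable module $V(\lambda)$ of highest weight $\lambda$.

An involution $\sigma$ of the Dynkin diagram, possibly trivial, determines a \emph{quasi-split symmetric pair} $(\g,\kk)$. For type AIII, the counterpart of \cite{BLM} was found in \cite{BKLW}, using isotropic flags. Li \cite{Li} introduced $\sigma$-quiver varieties as fixed loci of involutions on quiver varieties, and conjectured that $\kk$ acts through Borel--Moore homology. Xiong \cite{Xiong} defined $\iota$Hecke correspondences on a fixed locus $\RR(\ww)\subseteq\LL(\ww)$. For the diagram $A_{2d-1}$ with $\sigma(i)=2d-i$, he proved that they give a Lie algebra homomorphism
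\[
\kk\longrightarrow\operatorname{End}(\Fun(\RR(\ww))).
\]
He left open which representation is obtained, and he indicated that other types might be difficult.

This paper treats both questions. We work with the variety $\RR(M)$ of Lagrangian submodules of a self-dual module $M$ over the preprojective algebra. Outside finite type it is in general an ind-variety. Our results are the following.
\begin{itemize}
\item For every symmetric generalized Cartan matrix and every $\sigma$, the $\iota$Hecke correspondences define an action of $\kk$ on all of $\Fun(\RR(M))$, provided that the form on $M$ has the right sign (Theorem \ref{MainTh}). This sign can always be arranged with an orthogonal form. Multiple edges, adjacent fixed vertices and edges between $i$ and $\sigma i$ are all allowed. Symmetrizable matrices follow by folding (Corollary \ref{Folding}).
\item For each dominant $\lambda$ there is a self-dual module $M(\lambda)$ and an embedding of $\kk$-modules
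\[
\Fun(\RR(M))\otimes V(\lambda)\hookrightarrow\Fun(\RR(M\oplus M(\lambda))).
\]
In particular, the characteristic function of one point of $\RR(M(\lambda))$ generates $V(\lambda)|_\kk$, and the realization of $\U(\kk)$ is faithful (Theorem \ref{RepTh}). In the setting of \cite{Xiong} this cyclic module is $V(\ww/2)|_\kk$.
\item For connected Dynkin diagrams, the wrong sign can be repaired by diagonal terms in type AIII and in no other type (Theorem \ref{SignTh}). In particular, outside type AIII the construction fails for symplectic forms, which are the forms used in \cite{Xiong}.
\end{itemize}

The later work known to us goes in other directions. Steinberg varieties of type C realize affine $\iota$quantum groups and twisted Yangians of type AIII \cite{SW,LSX,SY}. Nakajima \cite{Nak25}, continuing \cite{Li}, studies twisted Yangians on the equivariant cohomology of $\sigma$-quiver varieties of finite type by stable envelopes. He also meets a sign obstruction, in the choice of a polarization. For Kac--Moody types there is the Hall algebra construction of \cite{LW}, and self-dual quiver representations appear in \cite{Enomoto,Young}. None of these results is used below.

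We work at $q=1$, and we do not treat Satake diagrams with black vertices. For the whole space $\Fun(\RR(M))$ in finite type, we prove semisimplicity and bound the set of simple constituents from both sides, but we do not determine that set exactly.

\section{Nakajima quiver varieties}

Let $Q$ be a finite graph without loops. Let $\II$ be its vertex set, let $a_{ij}$ be the number of edges between $i$ and $j$, and let $C=(c_{ij})$ with $c_{ij}=2\delta_{ij}-a_{ij}$. Each edge gives two opposite arrows $h,\bar h$. Choose signs with $\varepsilon(\bar h)=-\varepsilon(h)$. The \emph{preprojective algebra} $\Pi$ is the path algebra of these arrows over $\C$, with paths composed like maps, modulo the elements
\[
\mu_i=\sum_{h:j\to i}\varepsilon(h)h\bar h\qquad(i\in\II).
\]
Sums of this shape run over all arrows ending at $i$. Write $e_i$ for the trivial paths, $J$ for the ideal generated by the arrows, and $S_i$ for the one-dimensional module at $i$. For a module $M$ put $M(i)=e_iM$. Since $Q$ has no loops, $J$ kills every module concentrated at one vertex.

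As in \cite{Nak94}, each module gives complexes
\[
M(i)\xrightarrow{\ \alpha\ }\bigoplus_{h:j\to i}M(j)\xrightarrow{\ \beta\ }M(i),
\qquad \alpha(u)=(\bar hu)_h,\quad \beta((u_h)_h)=\sum\varepsilon(h)hu_h .
\]
We call $M$ \emph{acyclic} if $\ker\beta=\im\alpha$ for every $i$.

For $\lambda\in\mathbb{N}^\II$, let $I(\lambda)$ be the graded dual, with respect to path length, of the right module $\bigoplus_i(e_i\Pi)^{\oplus\lambda_i}$. The \emph{Nakajima quiver variety} $\LL(\lambda)$ is the variety of finite-dimensional submodules of $I(\lambda)$. It is the disjoint union of the Lagrangian quiver varieties of \cite{Nak94} with framing $\lambda$; see \cite{ST}.

\begin{Lemma}\label{Acyclic}
The modules $\Pi e_k$ and $I(\lambda)$ are acyclic.
\end{Lemma}
\begin{proof}
Suppose that $\sum\varepsilon(h)hu_h=0$ in $\Pi$. After lifting to the path algebra, this sum equals $\mu_iv+\sum\varepsilon(h)hr_h$ with each $r_h$ in the ideal of relations. Comparing leftmost arrows gives $u_h=\bar hv+r_h$. Thus $\Pi e_k$ is acyclic. For $I(\lambda)$, apply the same argument to right modules and dualize in each degree.
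\end{proof}

For a submodule $F\subseteq M$, put $F^+=\{u\in M:Ju\subseteq F\}$ and write $JF(i)$ for $(JF)(i)$. The spaces $JF(i)$ and $F^+(i)$ depend only on the $F(j)$ with $j$ adjacent to $i$. Whenever the dimensions are finite, put
\[
\phi_i(F)=\dim F^+(i)/F(i),\qquad \epsilon_i(F)=\dim F(i)/JF(i),\qquad \wt_i=\phi_i-\epsilon_i .
\]

\begin{Lemma}\label{Sequence}
If $F\subseteq G$ are submodules of an acyclic module, then
\[
0\to G^+(i)/F^+(i)\xrightarrow{\ \alpha\ }\bigoplus_{h:j\to i}G(j)/F(j)\xrightarrow{\ \beta\ }JG(i)/JF(i)\to0
\]
is exact. If the dimensions are finite, then $\wt_i(G)=\wt_i(F)-(C\ddim G/F)_i$.
\end{Lemma}
\begin{proof}
Exactness at both ends holds by definition. If $\beta(g)=\beta(f)$ with $g\in\bigoplus G(j)$ and $f\in\bigoplus F(j)$, then $g-f=\alpha(u)$ for some $u$, and $u\in G^+(i)$. The last claim follows by counting dimensions.
\end{proof}

\section{Geometric realization of $\U$}

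Let $\g=\nn^-\oplus\hh\oplus\nn^+$ be the derived Kac--Moody algebra of $C$, with Chevalley generators $E_i,F_i,H_i$, and let $\U$ be its enveloping algebra. We use two facts from \cite[Theorem 9.11 and Corollary 10.4]{Kac}. First, $\nn^+$ is presented by the Serre relations $\ad(E_i)^{1+a_{ij}}E_j=0$ for $i\ne j$. Second, the only nonzero integrable module of highest weight $\lambda\in\mathbb N^\II$ is the simple module $V(\lambda)$. It is the quotient of the Verma module $\widetilde V(\lambda)$ by the submodule generated by the singular vectors $F_i^{\lambda_i+1}v_\lambda$.

For a complex variety $X$, let $\Fun(X)$ be the space of $\C$-valued constructible functions. For an increasing union of varieties, we require the support to lie in one of them. The symbol $\int$ means integration against the compactly supported Euler characteristic $\chi$. It is additive and satisfies Fubini's theorem. If a torus acts, the integral of an invariant function equals its integral over the fixed locus.

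An operator has \emph{kernel} $k$ if it sends $\varphi$ to $x\mapsto\int_yk(x,y)\varphi(y)$. Composition of operators is convolution of kernels. If $U$ is a vector space of dimension $n$, its complete flag variety has $\chi=n!$, and integration over all subspaces of $U$ gives
\begin{equation}\label{Alternating}
\int_{Z\subseteq U}(-1)^{\dim Z}=\sum_m(-1)^m\binom nm=0\qquad\text{if }n>0.
\end{equation}

On $\Fun(\LL(\lambda))$, let $H_i$ be multiplication by $\wt_i(Z)=(\lambda-C\ddim Z)_i$, and put
\[
E_i\varphi(Z)=\int_{Z'/Z\cong S_i}\varphi(Z'),\qquad F_i\varphi(Z)=\int_{Z/Z'\cong S_i}\varphi(Z').
\]

\begin{Th}[Nakajima {\cite[\S10]{Nak94}}]\label{NakTh}
Under these operators, the characteristic function $\one_0$ of the zero submodule generates a $\U$-module isomorphic to $V(\lambda)$, with highest weight vector $\one_0$.
\end{Th}

\section{$\sigma$-quiver varieties}

Let $\sigma$ be a permutation of $\II$ that preserves $C$ and satisfies $\sigma^2=1$. A \emph{duality of sign} $\kappa=\pm1$ consists of an extension of $\sigma$ to an involution of the graph, together with signs $s(h)$ such that
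\begin{equation}\label{Signs}
s(\sigma\bar h)=s(h),\qquad \varepsilon(\sigma h)s(\sigma h)=\kappa\,\varepsilon(h)s(h).
\end{equation}
Then $e_i^*=e_{\sigma i}$ and $h^*=s(h)\sigma\bar h$ define an anti-involution of the path algebra with $\mu_i^*=\kappa\mu_{\sigma i}$. It therefore descends to $\Pi$.

\begin{Lemma}\label{Existence}
Every pair $(Q,\sigma)$ has a duality of sign $+1$.
\end{Lemma}
\begin{proof}
Extend $\sigma$ so that it fixes each edge whose set of endpoints is $\sigma$-stable. In each set $\{h,\bar h,\sigma h,\sigma\bar h\}$, choose $h$ and put
\[
s(h)=s(\sigma\bar h)=1,\qquad s(\bar h)=s(\sigma h)=\varepsilon(h)\varepsilon(\sigma h).
\]
This is consistent when $\sigma h=h$ and when $\sigma h=\bar h$, and it satisfies \eqref{Signs}.
\end{proof}

Fix a duality. By a \emph{self-dual module of sign} $\eta=\pm1$ we mean an acyclic module $M$ with the following data.
\begin{itemize}
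\item A nondegenerate bilinear form such that $\langle u,v\rangle=\eta\langle v,u\rangle$ and $\langle xu,v\rangle=\langle u,x^*v\rangle$ for $x\in\Pi$. It pairs $M(i)$ with $M(\sigma i)$.
\item Submodules $N_1\supseteq N_2\supseteq\cdots$ such that $N_n=N_n^{\perp\perp}\subseteq N_n^\perp$, $\dim N_n^\perp/N_n<\infty$ and $N_{n+1}\subseteq JN_n$. If $\dim M<\infty$, we take $N_n=0$.
\end{itemize}
A \emph{lattice} is an $\II$-graded subspace between $N_n$ and $N_n^\perp$ for some $n$. The form on $N_n^\perp/N_n$ is nondegenerate, so orthogonal complements of lattices behave as in finite dimension. The \emph{$\sigma$-quiver variety} is
\[
\RR(M)=\{F\subseteq M: F\text{ is a submodule and a lattice, and }F=F^\perp\}.
\]
It is the union of the projective varieties $\{F\in\RR(M):F\supseteq N_n\}$.

If a submodule $F$ is a lattice, then so are $F^\perp$, $JF$ and
\begin{equation}\label{Plus}
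F^+=(J(F^\perp))^\perp .
\end{equation}
Hence $\phi_i$ and $\epsilon_i$ are finite on lattices. On $\RR(M)$ we have $\phi_i=\epsilon_{\sigma i}$, and so $\wt_{\sigma i}=-\wt_i$.

\begin{Eg}\label{Hyperbolic}
Put $P(\lambda)=\bigoplus_i(\Pi e_{\sigma i})^{\oplus\lambda_i}$ and $M(\lambda)=I(\lambda)\oplus P(\lambda)$. Make both summands isotropic, and set
\[
\langle\xi,p\rangle=\eta\langle p,\xi\rangle=\xi(p^*)\quad(\xi\in I(\lambda),\ p\in P(\lambda)),\qquad N_n=J^nP(\lambda).
\]
By Lemma \ref{Acyclic}, this is a self-dual module for either value of $\eta$. We have $P(\lambda)\in\RR(M(\lambda))$, $\phi_i(P(\lambda))=\lambda_i$ and $M(\lambda+\mu)=M(\lambda)\oplus M(\mu)$.
\end{Eg}

\begin{Eg}\label{XiongEg}
If $Q$ is a Dynkin diagram, then $I(\ww)$ is finite-dimensional. For any compatible form on it, $\RR(I(\ww))$ is the fixed locus of $F\mapsto F^\perp$ on $\LL(\ww)$.

The variety $\RR(\ww)$ of \cite[Section 4]{Xiong} is the case $Q=A_{2d-1}$, $\sigma(i)=2d-i$, $s=1$ and $\eta=\kappa=-1$. There the form is induced by a graded symplectic space $W$ of dimension $\ww$. Splitting $W$ into two graded Lagrangian subspaces splits $I(\ww)$ into two isotropic copies of $I(\ww/2)$. Thus this self-dual module is isomorphic to $M(\ww/2)$.
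\end{Eg}

\section{Geometric realization of $\U^\iota$}

Let $\theta$ be the involution of $\g$ given by $E_i\mapsto F_{\sigma i}$, $F_i\mapsto E_{\sigma i}$, $H_i\mapsto-H_{\sigma i}$. Its fixed subalgebra is
\[
\kk=\hh^\theta\oplus(1+\theta)\nn^+ .
\]
Let $\U^\iota$ be the enveloping algebra of $\kk$. Put $B_i=E_i+F_{\sigma i}$, $h_i=H_i-H_{\sigma i}$ and
\[
p_r(t)=(t-r)(t-r+2)\cdots(t+r).
\]
The following presentation is known; see \cite{Berman,Stokman,CLW}. We include a proof to fix the normalization.

\begin{Prop}\label{Presentation}
The Lie algebra $\kk$ is generated by the $B_i$ and $h_i$, with defining relations
\begin{gather}
h_{\sigma i}=-h_i,\qquad[h_i,h_j]=0,\qquad[h_i,B_j]=(c_{ij}-c_{\sigma i,j})B_j,\label{R0}\\
\ad(B_i)^{1+a_{ij}}B_j=0\qquad\text{if }\sigma i\ne i,\ j\ne i,\sigma i,\label{R1}\\
\ad(B_i)^{1+a}B_{\sigma i}=\delta_{a0}h_i-4\delta_{a1}B_i\qquad\text{if }\sigma i\ne i,\ a=a_{i,\sigma i},\label{R2}\\
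p_{a_{ij}}(\ad B_i)B_j=0\qquad\text{if }\sigma i=i\ne j.\label{R3}
\end{gather}
\end{Prop}
\begin{proof}
The relations \eqref{R0} are clear. For a polynomial $f$ we have $f(\ad B_i)B_j=(1+\theta)f(\ad B_i)E_j$. This gives \eqref{R1}, because $F_{\sigma i}$ commutes there with $E_i$ and $E_j$. For $j=\sigma i\ne i$ we have
\[
\ad(B_i)^nE_j=\ad(E_i)^nE_j-n\ad(E_i)^{n-1}H_j-n(n-1)\ad(E_i)^{n-2}F_j,
\]
which gives \eqref{R2}. If $\sigma i=i\neq j$, then $E_j$ generates a simple module of dimension $a_{ij}+1$ for the $i$-th copy of $\mathfrak{sl}_2$. In that copy $B_i$ is conjugate to $H_i$, which gives \eqref{R3}.

Let $\tilde\kk$ be the Lie algebra with this presentation. Filter it by $\deg h_i=0$ and $\deg B_i=1$, and filter $\kk$ by height in $\nn^+$. The map $\tilde\kk\to\kk$ is bijective in degree $0$. The leading terms of \eqref{R1}--\eqref{R3} are the Serre relations, so $\nn^+$ surjects onto $\operatorname{gr}_{>0}\tilde\kk$. The composite
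\[
\nn^+\to\operatorname{gr}_{>0}\tilde\kk\to\operatorname{gr}_{>0}\kk=\nn^+
\]
is the identity. Hence $\tilde\kk\cong\kk$.
\end{proof}

Following \cite{Xiong}, define the \emph{$\iota$Hecke correspondence}
\[
\mathfrak B_i=\{(F,G)\in\RR(M)\times\RR(M):G/(F\cap G)\cong S_i\}.
\]
We call its points \emph{$i$-steps} from $F$ to $G$. The form pairs $F/(F\cap G)$ perfectly with $G/(F\cap G)$, so the reverse of an $i$-step is a $\sigma i$-step. If one end of a step contains $N_n$, the other contains $JN_n\supseteq N_{n+1}$. Thus $\one_{\mathfrak B_i}$ is the kernel of an operator on $\Fun(\RR(M))$.

\begin{Th}\label{MainTh}
Let $Q$ be any finite graph without loops, with an involution $\sigma$ and a duality of sign $\kappa$. Let $M$ be a self-dual module of sign $\eta$. Assume that $\eta=\kappa$, or that no $\sigma$-fixed vertex has a neighbour. Then
\[
h_i\varphi(F)=\wt_i(F)\varphi(F),\qquad B_i\varphi(F)=\int_{G:\,(F,G)\in\mathfrak B_i}\varphi(G)
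\]
define an action of $\U^\iota$ on $\Fun(\RR(M))$.
\end{Th}

By Lemma \ref{Existence} and Example \ref{Hyperbolic}, the theorem applies to every $(Q,\sigma)$ with $\eta=\kappa=1$. The operators preserve integer-valued functions, and Example \ref{XiongEg} recovers the main theorem of \cite{Xiong}.

\begin{Th}\label{RepTh}
Keep the assumptions of Theorem \ref{MainTh}, and give each $M(\lambda)$ the sign $\eta$.
\begin{enumerate}
\item There is an injective $\U^\iota$-homomorphism
\[
\Fun(\RR(M))\otimes V(\lambda)\longrightarrow\Fun(\RR(M\oplus M(\lambda)))
\]
that sends $\varphi\otimes v_\lambda$ to the extension by zero of $\varphi$ along $F\mapsto F\oplus P(\lambda)$.
\item We have $\U^\iota\one_{P(\lambda)}\cong V(\lambda)|_\kk$. More generally, $V(\lambda^1)\otimes\cdots\otimes V(\lambda^m)$ embeds in $\Fun(\RR(M(\lambda^1+\cdots+\lambda^m)))$ as a $\kk$-module.
\item The algebra $\U^\iota$ acts faithfully on $\bigoplus_\lambda\Fun(\RR(M(\lambda)))$.
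\item If $Q$ is Dynkin and $\dim M<\infty$, then $\Fun(\RR(M))$ is semisimple. Each simple constituent occurs in one of the finitely many modules $V(\phi(F))|_\kk$, where $F\in\RR(M)$ and $\phi(F)=(\phi_i(F))_{i\in\II}$.
\end{enumerate}
\end{Th}

Theorem \ref{MainTh} is proved in Sections \ref{SecI} and \ref{SecII}, and Theorem \ref{RepTh} in Section \ref{SecRep}.

\begin{Eg}
In the setting of \cite{Xiong}, the point $P(\ww/2)$ generates $V(\ww/2)|_\kk$. Moreover $\bigotimes_i(\Lambda^i\C^{2d})^{\otimes w_i/2}$ is a direct summand of $\Fun(\RR(\ww))$.
\end{Eg}

\begin{Eg}
Take $Q=A_2$, $\sigma=\mathrm{id}$, $\eta=\kappa=1$ and $\lambda=(1,0)$. Then $\RR(M(\lambda))$ consists of three points: $P(\lambda)$, the socle of $M(\lambda)$, and $I(\lambda)$. The first two are joined by a $1$-step and the last two by a $2$-step. This is the vector representation of $\kk\cong\mathfrak{so}_3$.
\end{Eg}

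\begin{Coro}\label{Folding}
Let $(\g',\kk')$ be the quasi-split pair attached to a symmetrizable generalized Cartan matrix $(c'_{ij})$ and a diagram involution $\sigma$. There is a graph with involution such that, for $\eta=\kappa=1$, the algebra $\kk'$ acts on each $\Fun(\RR(M))$, with every generator $B'_i$ given by a sum of $\iota$Hecke correspondences. Every simple integrable highest weight $\g'$-module, restricted to $\kk'$, is isomorphic to some $\U(\kk')\one_{P(\lambda)}$.
\end{Coro}
\begin{proof}
We use the standard unfolding. Choose $\sigma$-invariant positive integers $m_i$ with $m_jc'_{ij}=m_ic'_{ji}$. Take vertices $(i,x)$ with $x\in\mathbb Z/m_i$, and put $\sigma(i,x)=(\sigma i,x)$. For $i\neq j$ and $x\equiv y \pmod{\gcd(m_i,m_j)}$, join $(i,x)$ and $(j,y)$ by $-m_jc'_{ij}/\operatorname{lcm}(m_i,m_j)$ edges.

Then $\sum_xc_{(i,x),(j,y)}=c'_{ij}$. Summing Chevalley generators over $x$ therefore defines a homomorphism $\g'\to\g$, and it intertwines the involutions. Since $\g'$ is the sum of $\kk'$ and its positive Borel subalgebra, $\U(\kk')v_\lambda=\U(\g')v_\lambda$. This is an integrable $\g'$-module of highest weight $(\sum_x\lambda_{(i,x)})_i$. Now apply Theorems \ref{MainTh} and \ref{RepTh}.
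\end{proof}

\section{Relations (I)}\label{SecI}

Here we prove \eqref{R0}, \eqref{R1} and \eqref{R2}. The signs $\eta$ and $\kappa$ are arbitrary in this section.

\begin{Prop}\label{Weights}
The operators satisfy \eqref{R0}.
\end{Prop}
\begin{proof}
We have seen that $\wt_{\sigma i}=-\wt_i$. For a $j$-step $(F,G)$, apply Lemma \ref{Sequence} to $F\cap G\subseteq F$ and to $F\cap G\subseteq G$. This gives $\wt_i(F)-\wt_i(G)=c_{ij}-c_{\sigma i,j}$.
\end{proof}

A \emph{chain of type} $(i_1,\dots,i_m)$ from $F$ to $G$ is a sequence $F=F^0,\dots,F^m=G$ in which $(F^{k-1},F^k)$ is an $i_k$-step. The kernel of $B_{i_1}\cdots B_{i_m}$ at $(F,G)$ is the Euler characteristic of the variety of these chains. The function $d(F,G)=\dim G/(F\cap G)$ is a metric on $\RR(M)$, and each step has length $1$.

\begin{Lemma}\label{Geodesic}
Suppose that $d(F,G)=m$. Then $Z^k=F^k\cap G$ identifies the chains of type $(i_1,\dots,i_m)$ from $F$ to $G$ with the filtrations $F\cap G=Z^0\subset\cdots\subset Z^m=G$ by submodules such that $Z^k/Z^{k-1}\cong S_{i_k}$.
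\end{Lemma}
\begin{proof}
The triangle inequality gives $d(F,F^k)=k$ and $d(F^k,G)=m-k$. The space $F^{k-1}\cap Z^k$ has codimension at most one in $Z^k$ and lies in $Z^{k-1}$, so it equals $Z^{k-1}$. Hence $Z^{k-1}\subset Z^k$, and $Z^k/Z^{k-1}\cong F^k/(F^{k-1}\cap F^k)$.

Modulo $F\cap G$, the spaces $F^k\cap F$ and $Z^k$ are orthogonal of dimensions $m-k$ and $k$. Their sum is therefore Lagrangian, and
\[
F^k=Z^k+\big(F\cap(Z^k)^\perp\big).
\]
Conversely, this formula turns each filtration into a chain.
\end{proof}

The next lemma rests on Lusztig's proof of the Serre relations \cite[\S12]{Lusztig}.

\begin{Lemma}\label{Serre}
For $i\ne j$, the kernel of $\ad(B_i)^{1+a_{ij}}B_j$ vanishes wherever $d(F,G)\ge a_{ij}+2$.
\end{Lemma}
\begin{proof}
Put $n=1+a_{ij}$, so that
\begin{equation}\label{Expand}
\ad(B_i)^nB_j=\sum_k(-1)^{n-k}\binom nkB_i^kB_jB_i^{n-k}.
\end{equation}
By Lemma \ref{Geodesic}, there are no chains to count unless $N=G/(F\cap G)$ has dimension $n$ at $i$, dimension $1$ at $j$, and is zero elsewhere. In that case consider the maps $\alpha,\beta$ of $N$ at $i$.

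A chain for the $k$-th term consists of a $k$-dimensional space $Z$ with $\im\beta\subseteq Z\subseteq\ker\alpha$, together with complete flags in $Z$ and in $N(i)/Z$. So the kernel equals $(-1)^nn!\int_Z(-1)^{\dim Z}$. The middle term of the complex has dimension $n-1$ and $\beta\alpha=0$, whence $\dim\im\beta<\dim\ker\alpha$. Either there is no such $Z$, or the integral vanishes by \eqref{Alternating}.
\end{proof}

\begin{Prop}
The operators satisfy \eqref{R1}.
\end{Prop}
\begin{proof}
An $i$-step enlarges the component at $i$ and does not change the component at $j$. A $j$-step does not change the component at $i$. So if a chain for \eqref{Expand} joins $F$ to $G$, then $\dim G(i)/F(i)=n$ and $G(j)\not\subseteq F(j)$. Lemma \ref{Serre} applies.
\end{proof}

For the rest of the section let $\sigma i\ne i$ and $a=a_{i,\sigma i}$, and fix $F\in\RR(M)$. If $Z\subseteq M(i)$ is the component of a lattice, let $F[Z]$ be obtained from $F$ by replacing $F(i)$ with $Z$, and $F(\sigma i)$ with the annihilator of $Z$ in $M(\sigma i)$. This is a Lagrangian lattice. Call $Z$ \emph{admissible} if $F[Z]$ is a submodule.

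\begin{Lemma}\label{Admissible}
Let $Z$ be admissible.
\begin{enumerate}
\item If $Z'\supseteq Z$ is admissible, then $Z'\subseteq F[Z]^+(i)$, and every space between $Z$ and $Z'$ is admissible.
\item A space $Z'=Z\oplus\C u$ is admissible if and only if $u\in F[Z]^+(i)$ and $\langle hu,u\rangle=0$ for all arrows $h:i\to\sigma i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The module $F[Z']/(F[Z]\cap F[Z'])=Z'/Z$ is killed by $J$. Now use Lemma \ref{Geodesic}.

(2) Necessity follows from (1) and the isotropy of $F[Z']$. Conversely, write $F[Z']=K\oplus\C u$ with $K=F[Z]\cap u^\perp$. The conditions give $hu\in K$ for every arrow $h$, and \eqref{Plus} gives $J(F[Z])\subseteq K$.
\end{proof}

Thus the fibres of $\mathfrak B_i$ are intersections of up to $a$ quadrics, and their Euler characteristics need not equal $\phi_i$. We show that the difference cancels in the alternating sum that we need.

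Put $X=F(i)$, and let $Y\supseteq X$ be admissible with $\dim Y/X=a$. Let $\mathcal G$ be the variety of all $Z$ with $X\subseteq Z\subseteq Y$, and put $|Z|=\dim Z/X$. Let $\phi'(Z)$ be the Euler characteristic of the variety of admissible spaces that contain $Z$ as a hyperplane. Let $\epsilon'(Z)$ be that of the variety of admissible hyperplanes in $Z$.

\begin{Lemma}\label{Quadrics}
We have
\[
\int_{\mathcal G}(-1)^{|Z|}\big(\phi_i(F[Z])-\phi'(Z)\big)=0=\int_{\mathcal G}(-1)^{|Z|}\big(\epsilon_i(F[Z])-\epsilon'(Z)\big).
\]
\end{Lemma}
\begin{proof}
The second identity is the first one with $(i,F,F[Y])$ replaced by $(\sigma i,F[Y],F)$. In the proof of the first, $h$ runs over the $a$ arrows $i\to\sigma i$. Up to signs, these are permuted by $*$. Note that $\langle hY,Y\rangle=0$, and that for $Z\in\mathcal G$
\[
F[Z]^+(i)=\{u\in F^+(i):\langle hu,Z\rangle=0\text{ for all }h\}.
\]

We must integrate $(-1)^{|Z|}$ over the pairs $Z\subset Z'\subseteq F[Z]^+(i)$ such that $Z\in\mathcal G$, $\dim Z'/Z=1$ and $Z'$ is not admissible. For such a pair $Z'\not\subseteq Y$. By Fubini's theorem, it suffices to treat the pairs with a given value $Z'+Y=Y\oplus\C u$, where $u\in F^+(i)$. Put
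\[
Y_0=\{y\in Y:\langle hu,y\rangle=0\text{ for all }h\}\supseteq X.
\]
These pairs are given by $X\subseteq Z\subseteq Y_0$ and $Z'=Z+\C(u+y)$, where $y\in Y/Z$ is \emph{not} a solution of the affine linear system
\begin{equation}\label{System}
\langle hu,u\rangle+\langle hu,y\rangle+\langle hy,u\rangle=0\qquad\text{for all }h.
\end{equation}

Suppose that \eqref{System} has a solution in $Y$. Then for each $Z$, the vector $y$ ranges over the complement of a nonempty affine subspace of $Y/Z$. This complement has $\chi=0$.

Suppose that \eqref{System} has no solution. Then $y$ is arbitrary, and the integral is $\int_{X\subseteq Z\subseteq Y_0}(-1)^{|Z|}$. By \eqref{Alternating}, it remains to exclude $Y_0=X$. In that case the $a$ functionals $\langle hu,-\rangle$ form a basis of $(Y/X)^*$. Choose $y$ with $\langle hu,y\rangle=-\frac12\langle hu,u\rangle$ for all $h$. Then
\[
\langle hy,u\rangle=\eta\langle h^*u,y\rangle=-\tfrac12\eta\langle h^*u,u\rangle=-\tfrac12\langle hu,u\rangle .
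\]
So $y$ solves \eqref{System}, a contradiction.
\end{proof}

\begin{Prop}
The operators satisfy \eqref{R2}.
\end{Prop}
\begin{proof}
Both kernels vanish at $(F,G)$ unless $G=F[Y]$ with
\[
\dim Y/(X\cap Y)-\dim X/(X\cap Y)=a,\qquad X=F(i).
\]
If $X\not\subseteq Y$, then $d(F,G)\ge a+2$, and both vanish by Lemma \ref{Serre}. So assume that $X\subseteq Y$.

Use \eqref{Expand} with $j=\sigma i$ and $n=a+1$. By Lemma \ref{Admissible}(1), a chain for the $k$-th term consists of admissible spaces
\[
X\subseteq Z'\supset Z\subseteq Y,\qquad\dim Z'/X=k,\quad\dim Z'/Z=1,
\]
and complete flags in $Z'/X$ and $Y/Z$. So the kernel of the left side is $(-1)^nn!$ times the integral of $(-1)^k$ over the pairs $(Z,Z')$.

If $Z'\not\subseteq Y$, then $Z=Z'\cap Y\supseteq X$. Thus at least one of $Z,Z'$ belongs to $\mathcal G$. By inclusion and exclusion, the integral equals
\[
\int_{Z\in\mathcal G}(-1)^{|Z|}\big(\epsilon'(Z)-\phi'(Z)-|Z|\big).
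\]
By Lemma \ref{Quadrics} we may replace $\phi'(Z)-\epsilon'(Z)$ with $\wt_i(F[Z])$. The proof of Proposition \ref{Weights} shows that this is $\wt_i(F)-(2+a)|Z|$. The kernel is therefore
\[
(-1)^{a+1}(a+1)!\sum_{m=0}^a(-1)^m\binom am\big((1+a)m-\wt_i(F)\big).
\]
For $a=0$ this is $\wt_i(F)$, and $G=F$. For $a=1$ it is $-4$, and $(F,G)$ is an $i$-step. For $a\ge2$ it is $0$.
\end{proof}

\section{Relations (II)}\label{SecII}

We now prove the $\iota$Serre relation \eqref{R3}. Throughout this section $\sigma i=i$. By \eqref{Plus}, the points of $\RR(M)$ that agree with $F$ away from $i$ correspond to the Lagrangian subspaces of $M(i)$ containing $JF(i)$. We therefore need to know how $JF(i)$ changes under a $j$-step.

For an isotropic submodule $K$ that is a lattice, put
\[
T=\bigoplus_{h:j\to i}K^\perp(j)/K(j),\qquad (u,v)=\sum_{h:j\to i}\varepsilon(h)s(h)\langle u_h,v_{\sigma h}\rangle .
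\]
This form on $T$ is nondegenerate, and \eqref{Signs} gives
\begin{equation}\label{SignT}
(v,u)=\eta\kappa\,(u,v).
\end{equation}
Each $F\in\RR(M)$ containing $K$ gives a Lagrangian subspace $\Lambda_F=\bigoplus_hF(j)/K(j)$ of $T$.

\begin{Lemma}\label{Gamma}
The kernel $\Gamma$ of the surjection $\beta:T\to J(K^\perp)(i)/JK(i)$ is Lagrangian. For $F$ as above, $JF(i)/JK(i)\cong\Lambda_F/(\Lambda_F\cap\Gamma)$.
\end{Lemma}
\begin{proof}
By Lemma \ref{Sequence}, $\alpha$ identifies $(K^\perp)^+(i)/K^+(i)$ with $\Gamma$. On representatives we have $(u,\alpha v)=\langle\beta u,v\rangle$, so $\beta\alpha=0$ shows that $\Gamma$ is isotropic. By \eqref{Plus}, $(K^\perp)^+(i)/K^+(i)$ is dual to $J(K^\perp)(i)/JK(i)\cong T/\Gamma$. Hence $2\dim\Gamma=\dim T$. The last claim holds because $\beta(\Lambda_F)=JF(i)/JK(i)$.
\end{proof}

For the setting of Example \ref{XiongEg}, the next statement is proved in \cite[Section 7]{Xiong}. It is the only place where the sign condition enters.

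\begin{Lemma}\label{Parity}
Let $(F,G)$ be a $j$-step with $j\ne i$. Put $A=JF(i)$, $A'=JG(i)$ and $r=\dim(A+A')/(A\cap A')$. Then $r\le a_{ij}$. If $\eta=\kappa$, then $r\equiv a_{ij}\pmod2$.
\end{Lemma}
\begin{proof}
Take $K=F\cap G$. Then $T=\Lambda_F\oplus\Lambda_G$ has dimension $2a_{ij}$. Both $A/JK(i)$ and $A'/JK(i)$ lie in $T/\Gamma$, which has dimension $a_{ij}$. So $r\le a_{ij}$.

If $\eta=\kappa$, then $T$ is an orthogonal space. Its Lagrangian subspaces fall into two families, and $\dim\Lambda/(\Lambda\cap\Lambda')$ is even exactly when $\Lambda$ and $\Lambda'$ lie in the same family. Modulo $2$ we obtain
\[
r\equiv\dim\frac{\Lambda_F}{\Lambda_F\cap\Gamma}+\dim\frac{\Lambda_G}{\Lambda_G\cap\Gamma}\equiv\dim\frac{\Lambda_F}{\Lambda_F\cap\Lambda_G}=a_{ij}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{Cube}
Let $X,Y$ be Lagrangian subspaces of an orthogonal or symplectic space $V$ of dimension $2n$. Let $A\subseteq X$ and $A'\subseteq Y$ be subspaces with $A+A'$ isotropic, and put $r=\dim(A+A')/(A\cap A')$. Let $\chi_{kl}$ be the Euler characteristic of the variety of sequences of Lagrangian subspaces $X=X_0,\dots,X_{k+l}=Y$ in which consecutive terms meet in codimension one and
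\[
X_0,\dots,X_k\supseteq A,\qquad X_k,\dots,X_{k+l}\supseteq A'.
\]
If a polynomial $\sum f_{kl}x^ky^l$ is divisible by $p_r(x-y)$, then $\sum f_{kl}\chi_{kl}=0$.
\end{Lemma}
\begin{proof}
Passing to $(A\cap A')^\perp/(A\cap A')$, we may assume that $A\cap A'=0$. The stabilizers of the flags $A\subseteq X$ and $A'\subseteq Y$ are parabolic subgroups of $SO(V)$ or $Sp(V)$. They therefore contain a common maximal torus.

Take a weight basis $v_1^\pm,\dots,v_n^\pm$ with $v_m^+$ paired with $v_m^-$. The weights are distinct, so the fixed subspaces are the coordinate subspaces. Since $A+A'$ is isotropic, we may label the basis so that $A$ and $A'$ are spanned by the $v_m^+$ with $m\in S$ and $m\in S'$ respectively. Here $S\cap S'=\emptyset$ and $|S|+|S'|=r$.

The fixed Lagrangian subspaces are indexed by $\{+,-\}^n$, which we regard as a basis of $(\C^2)^{\otimes n}$. Let $t_m$ change the $m$-th sign. Let $\pi$ be the projection onto the span of the basis vectors that have sign $+$ throughout $S\cup S'$. Put
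\[
b=\sum_{m\notin S}t_m,\qquad b'=\sum_{m\notin S'}t_m .
\]
Counting fixed sequences shows that $\chi_{kl}$ is the $(X,Y)$ entry of $b^k\pi b'^{\,l}$.

Consider the space of operators that act trivially on the tensor factors outside $S\cup S'$. It contains $\pi$, and on it the map $\Delta(z)=bz-zb'$ is given by
\[
\Delta(z)=\sum_{m\in S'}t_mz-\sum_{m\in S}zt_m .
\]
This is a sum of $r$ commuting involutions of that space, so $p_r(\Delta)\pi=0$. Left multiplication by $b$ commutes with right multiplication by $b'$, and the lemma follows.
\end{proof}

\begin{Prop}\label{iSerre}
Under the assumptions of Theorem \ref{MainTh}, the operators satisfy \eqref{R3}.
\end{Prop}
\begin{proof}
Fix $(F,G)$, and put $A=JF(i)$ and $A'=JG(i)$. We may assume that a chain for some $B_i^kB_jB_i^l$ joins $F$ to $G$. Its $j$-step $(F',G')$ agrees with $(F,G)$ away from $i$, and $F'(i)=G'(i)\supseteq A+A'$. In particular $A+A'$ is isotropic. Replacing $F'(i)=G'(i)$ with any Lagrangian subspace containing $A+A'$ gives another $j$-step.

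It follows that, for all $k$ and $l$, the kernel of $B_i^kB_jB_i^l$ at $(F,G)$ is the number $\chi_{kl}$ of Lemma \ref{Cube}. Here $X=F(i)$ and $Y=G(i)$, and we work in the finite-dimensional reduction of $M(i)$ by $A\cap A'$. Lemma \ref{Parity}, applied to $(F',G')$, shows that $p_r$ divides $p_{a_{ij}}$. If $i$ has no neighbour, then $r=a_{ij}=0$ for either sign. Now apply Lemma \ref{Cube} to $p_{a_{ij}}(x-y)$.
\end{proof}

By Proposition \ref{Presentation}, the proof of Theorem \ref{MainTh} is complete.

\section{Representations}\label{SecRep}

We keep the assumptions of Theorem \ref{MainTh}. The next proof uses a description of $V(\lambda)|_\kk$ by one generator and relations of rank one. For the quantum version of this description, see \cite{Watanabe}.

\begin{Prop}\label{Tensor}
Let $M$ and $M'$ be self-dual modules of sign $\eta$, let $L\in\RR(M')$, and put $\lambda=\phi(L)$. Let $\gamma$ denote extension by zero along $F\mapsto F\oplus L$. Then there is a $\U^\iota$-homomorphism
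\[
\Phi:\Fun(\RR(M))\otimes V(\lambda)\to\Fun(\RR(M\oplus M')),\qquad\Phi(\varphi\otimes v_\lambda)=\gamma\varphi.
\]
\end{Prop}
\begin{proof}
Put $\mathcal V=\Fun(\RR(M))$. We have $\g=\kk+\hh+\nn^+$ and $\kk\cap(\hh+\nn^+)=\hh^\theta$. By the PBW theorem, $\widetilde V(\lambda)|_\kk$ is induced from the $\hh^\theta$-module $\C v_\lambda$. Hence $\mathcal V\otimes\widetilde V(\lambda)$ is induced from $\mathcal V\otimes v_\lambda$. Since
\[
\wt_i(F\oplus L)=\wt_i(F)+\lambda_i-\lambda_{\sigma i},
\]
the map $\gamma$ extends to a $\U^\iota$-homomorphism $\Phi$ on $\mathcal V\otimes\widetilde V(\lambda)$.

Put $v_i=F_i^{\lambda_i+1}v_\lambda$. As $v_i$ is singular, $\U v_i=\U^\iota v_i$, so $\mathcal V\otimes\U v_i$ is generated over $\U^\iota$ by $\mathcal V\otimes v_i$. Write $\Phi_v=\Phi(-\otimes v)$. We must show that $\Phi_{v_i}=0$, and we know that
\[
\Phi_{Bv}=B\Phi_v-\Phi_vB\qquad(B\in\kk).
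\]

Suppose that $\sigma i\ne i$, and put $n=\lambda_i+1$. Then $v_i=B_{\sigma i}^nv_\lambda$, so
\[
\Phi_{v_i}=\sum_k(-1)^k\binom nkB_{\sigma i}^{n-k}\gamma B_{\sigma i}^k .
\]
Its kernel at $(G,F)$ vanishes unless $G$ is reached from $F\oplus L$ by $n$ successive $i$-steps. In that case, Lemma \ref{Admissible}(1) identifies these chains with the complete flags in
\[
U=G(i)/(F(i)\oplus L(i))\subseteq F^+(i)/F(i)\oplus L^+(i)/L(i).
\]
The $k$-th term counts the flags whose $k$-dimensional member lies in $U_0=U\cap(F^+(i)/F(i))$. So the kernel is $n!\int_{Z\subseteq U_0}(-1)^{\dim Z}$. Since $\dim U>\lambda_i=\dim L^+(i)/L(i)$, we have $U_0\ne0$, and \eqref{Alternating} applies.

Suppose that $\sigma i=i$. The vector $p_{\lambda_i}(B_i)v_\lambda-v_i$ is a combination of the $F_i^kv_\lambda$ with $k\le\lambda_i$, and it vanishes in $V(\lambda)$ by $\mathfrak{sl}_2$-theory. So it is zero, that is, $v_i=p_{\lambda_i}(B_i)v_\lambda$. The kernel of $B_i^k\gamma B_i^l$ at $(G,F)$ vanishes unless $G$ agrees with $F\oplus L$ away from $i$. In that case it is the number $\chi_{kl}$ of Lemma \ref{Cube} for
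\[
X=G(i),\quad Y=F(i)\oplus L(i),\quad A=JF(i)\oplus JL(i),\quad A'=JF(i)\oplus L(i).
\]
Here $r=\epsilon_i(L)=\lambda_i$, so the lemma gives $\Phi_{v_i}=0$.
\end{proof}

To prove injectivity we restrict to a torus fixed locus. The use of such loci to model tensor products comes from \cite{Nak01}, and for $\sigma$-quiver varieties from \cite{Li}.

\begin{proof}[Proof of Theorem \ref{RepTh}]
(1) Apply Proposition \ref{Tensor} with $M'=M(\lambda)$ and $L=P(\lambda)$. Let $\C^\times$ act on $M\oplus I(\lambda)\oplus P(\lambda)$ with weights $0,1,-1$. The fixed points in $\RR(M\oplus M(\lambda))$ are the modules $F\oplus Z\oplus Z^\circ$, where $F\in\RR(M)$, $Z\in\LL(\lambda)$, and $Z^\circ\subseteq P(\lambda)$ is the annihilator of $Z$.

An $i$-step between fixed points does exactly one of three things: it changes $F$ by an $i$-step, it enlarges $Z$ by $S_i$, or it shrinks $Z$ by $S_{\sigma i}$. Also
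\[
\wt_i(F\oplus Z\oplus Z^\circ)=\wt_i(F)+\wt_i(Z)-\wt_{\sigma i}(Z).
\]
So restriction of invariant functions to $\RR(M)\times\LL(\lambda)$ carries $B_i$ and $h_i$ to
\[
B_i\otimes1+1\otimes(E_i+F_{\sigma i})\qquad\text{and}\qquad h_i\otimes1+1\otimes(H_i-H_{\sigma i}).
\]
The source of $\Phi$ is generated by the vectors $\varphi\otimes v_\lambda$. Their images $\gamma\varphi$ are invariant and restrict to $\varphi\otimes\one_0$. Hence $\Phi$ followed by restriction is the inclusion
\[
\Fun(\RR(M))\otimes V(\lambda)\subseteq\Fun(\RR(M)\times\LL(\lambda))
\]
given by Theorem \ref{NakTh}. In particular $\Phi$ is injective.

(2) Start from $M=0$ and apply (1) repeatedly.

(3) By (2), this follows from the standard fact that $\U$ acts faithfully on $\bigoplus V(\lambda)$. We recall the argument. Suppose that $u\neq0$ acts by zero. Write $u=\sum u_xx$, where $x$ runs over a homogeneous basis of $\U(\nn^+)$ and $u_x\in\U(\nn^-\oplus\hh)$. Among the degrees of those $x$ with $u_x\ne0$, choose $\nu$ of minimal height. If all $\lambda_i$ are large, then $V(\lambda)_{\lambda-\nu}$ is dual to $\U(\nn^+)_\nu$. So for $x$ of degree $\nu$ we have $u_xv_\lambda=0$ in $V(\lambda)$, and hence in $\widetilde V(\lambda)$. Such $\lambda$ are Zariski dense in $\hh^*$, so $u_x=0$, a contradiction.

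(4) Proposition \ref{Tensor}, with the first module equal to zero, shows that $\U^\iota\one_G$ is a quotient of $V(\phi(G))|_\kk$ for each $G\in\RR(M)$. Only finitely many weights $\phi(G)$ occur. Let $\mathcal A\subseteq\U^\iota$ be the common annihilator of the corresponding modules $V(\phi(G))$. They are finite-dimensional, and they are semisimple because $\kk$ is reductive in $\g$. So $\U^\iota/\mathcal A$ is a finite-dimensional semisimple algebra, whose simple modules are their constituents. An element $u\in\U^\iota$ has kernel $(F,G)\mapsto(u\one_G)(F)$. Hence $\mathcal A$ annihilates $\Fun(\RR(M))$.
\end{proof}

\section{The opposite sign}

Finally we ask whether the case $\eta=-\kappa$ can be repaired by changing the kernel of $B_i$ on the diagonal. Call $M$ \emph{correctable} if there are functions $D_i\in\Fun(\RR(M))$, acting by multiplication, such that $h_i$ and $B_i+D_i$ satisfy \eqref{R0}--\eqref{R3}.

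\begin{Th}\label{SignTh}
Let $Q$ be a connected Dynkin diagram with a duality of sign $\kappa$, and let $\eta=-\kappa$.
\begin{enumerate}
\item If $Q=A_n$ and $\sigma(i)=n+1-i$, then every finite-dimensional self-dual module of sign $\eta$ is correctable. If $n$ is even or $n=1$, no correction is needed. If $n=2o-1\ge3$, one may take $D_i=0$ for $i\ne o$ and
\[
D_o(F)=\tfrac12(-1)^{\epsilon_o(F)+\dim F(o-1)}.
\]
\item In all other cases $\eta=-1$, and $M(\lambda)$ is not correctable for some fundamental weight $\lambda$.
\end{enumerate}
\end{Th}
\begin{proof}
(1) The cases where $n$ is even or $n=1$ are contained in Theorem \ref{MainTh}. Let $n=2o-1\geq 3$ and $D=D_o$. The relations \eqref{R0} and \eqref{R2} are unaffected by the correction.

For \eqref{R3}, follow the proof of Proposition \ref{iSerre}. The function $D$ is constant along $o$-steps. So it suffices to show that $p_r(t)$ divides $p_{a_{oj}}(t+D(F)-D(G))$ for every $j$-step $(F,G)$ with $j\neq o$. If $a_{oj}=0$, then $r=0$ and $D(F)=D(G)$. If $a_{oj}=1$, then $r\le1$, the dimension at $o-1$ changes by $\pm1$, and $\epsilon_o$ changes by $\pm r$. Thus $D(F)-D(G)$ is $0$ for $r=1$ and $\pm1$ for $r=0$. As $p_0(t)=t$ and $p_1(t)=t^2-1$, the divisibility holds in each case.

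For \eqref{R1}, we need $\ad(B_i)^{1+a_{io}}D=0$ for $i\neq o$. This is clear if $a_{io}=0$. Let $i=o\pm1$, and let $G$ be reached from $F$ by two $i$-steps. Put $U=G(i)/F(i)$, and apply Lemma \ref{Gamma} at the vertex $o$ to $K=F\cap G$. By \eqref{SignT}, $T=U\oplus U^*$ is symplectic of dimension $4$. The intermediate point of $\RR(M)$ given by $Z\subseteq U$ has $\Lambda=Z\oplus Z^\circ$, where $Z^\circ$ is the annihilator. At that point $\epsilon_o$ equals $\dim(\Gamma\cap\Lambda)$ up to a constant. Up to sign, the kernel of $\ad(B_i)^2D$ at $(F,G)$ is therefore
\[
\int_{Z\subseteq U}(-1)^{\dim(\Gamma\cap(Z\oplus Z^\circ))}.
\]

We list the contributions of $\dim Z=0,1,2$. If $\Gamma$ meets both $U$ and $U^*$ nontrivially, then $\Gamma=Z_0\oplus Z_0^\circ$ for a line $Z_0$, and the contributions are $(-1,2,-1)$. Otherwise, after exchanging $U$ and $U^*$ if necessary, $\Gamma$ is the graph of a symmetric form $q$ on $U$. Then $\Gamma\cap(Z\oplus Z^\circ)$ is isomorphic to the radical of $q|_Z$. The contributions are $(1,-2,1)$ if $q$ has rank $0$ or $2$, and $(1,0,-1)$ if it has rank $1$. The sum is always zero.

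(2) In every other connected Dynkin diagram with involution, there are adjacent fixed vertices $i$ and $j$. The unique arrow $h:j\to i$ satisfies $\sigma h=h$, so \eqref{Signs} forces $\kappa=1$ and $\eta=-1$.

Let $\lambda$ be the $j$-th fundamental weight, and put $P=P(\lambda)$ and $K=JP$. Then $K^\perp/K$ is a symplectic plane concentrated at $j$. Its lines give a copy of $\mathbb P^1$ in $\RR(M(\lambda))$, in which any two distinct points are joined by a $j$-step. Apply Lemma \ref{Gamma} at $i$, where $T$ is this plane. Every point $F$ of this $\mathbb P^1$ with $\Lambda_F\ne\Gamma$ satisfies
\[
JF(i)=J(K^\perp)(i)\supseteq JP(i)=P(i)=F(i).
\]
So no $i$-step begins or ends at $F$. At two distinct such points $F$ and $G$, the relation \eqref{R3} for the corrected operators reads
\[
(D_i(F)-D_i(G))^2=1.
\]
This cannot hold for all pairs among three points.
\end{proof}

\begin{Eg}
The correction in (1) cannot be omitted. Take $Q=A_3$ with the duality of Example \ref{XiongEg}, and let $M=\Pi e_2$. Define $\langle x,y\rangle$ to be the coefficient in $x^*y$ of the cycle of length two at the vertex $2$. This form is symmetric, so $\eta=-\kappa$. The variety $\RR(M)$ consists of two points, of dimension vectors $(0,1,1)$ and $(1,1,0)$, joined by a $1$-step. Thus $B_2=0$ and $B_1\neq0$, which violates \eqref{R3}.
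\end{Eg}

\end{document}
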